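# The sparse colorful KKM theorem from cheapest matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soberón proved that a cake can be divided without envy among some $k$ out of $n$ guests, provided that preferences are closed and that, for every cut into $k$ intervals, at least $k$ guests want a nonempty piece. We give a half-page proof. It applies the classical KKM lemma once, to $k$ explicit sets defined by cheapest matchings. The only other ingredient is that the edges of a path or an even cycle can be colored alternately. The same method gives the versions with a secretive guest and with absent guests.

## 1. Introduction

### The theorem

Write $[k]=\{1,\dots,k\}$. A partition of $[0,1]$ into $k$ intervals is a point of
$$\Delta=\{x\in\mathbb R^k : x_j\ge 0,\ x_1+\dots+x_k=1\},$$
where $x_j$ is the length of piece $j$. Piece $j$ is *nonempty* if $x_j>0$.

For each guest $i\in[n]$ and piece $j\in[k]$ we are given a closed, possibly empty, set $A^i_j\subseteq\Delta$. Guest $i$ *likes* piece $j$ at $x$ if $x\in A^i_j$. A guest may like several pieces, empty pieces, or no piece at all.

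For $1\le r\le n$, the guests are *$r$-hungry* if, at every $x\in\Delta$, every set of $n-r+1$ guests contains one who likes a nonempty piece. Equivalently, at every $x$ at least $r$ guests like a nonempty piece.

**Theorem 1** (Soberón [13, Theorems 1.1 and 4.1]). *Let $1\le k\le n$, and suppose the $n$ guests are $k$-hungry. Then there are a point $x\in\Delta$ and an injection $\pi:[k]\to[n]$ such that $x\in A^{\pi(j)}_j$ for all $j\in[k]$.*

Closed sets $B_1,\dots,B_k\subseteq \Delta$ form a *KKM cover* if every $x\in\Delta$ lies in some $B_j$ with $x_j>0$. The hypothesis of Theorem 1 says exactly that $\big(\bigcup_{i\in C}A^i_j\big)_{j\in[k]}$ is a KKM cover for every set $C$ of $n-k+1$ guests. In this form the result is known as the *sparse colorful KKM theorem*.

### Earlier proofs

The case $n=k$ is the cake-cutting theorem of Stromquist [15] and Woodall [17], or Gale's colorful KKM lemma [3]. Gale's proof uses partitions of unity and Birkhoff's theorem. The Simmons–Su proof [16] applies Sperner's lemma to finer and finer triangulations whose vertices are shared out among the guests. Azrieli and Shmaya [2] use Shapley's KKMS theorem and Hall's theorem.

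For $n>k$ there is an extra difficulty: the set of guests who want cake varies with $x$. I know of the following proofs.

* **Soberón [13]** enlarges the simplex so that each set avoids a facet, thickens the sets, and forms a matrix of distances normalized with a cutoff. A degree argument equalizes the row sums. The proof ends with two passages to the limit and a rectangular extension of Birkhoff's theorem.
* **McGinnis and Zerbib [9]** prove a polytopal generalization, and **McGinnis [8]** extends it to matroids. Both use an algorithm that refines a triangulation until the vertices of each simplex belong to distinct, or independent, willing guests. They prove that it terminates, apply a Sperner-type theorem, and pass to the limit.
* **Soberón [14]** gave a further generalization in 2026. Specialized to matroids, and hence to Theorem 1, it uses the high connectivity of matroid complexes to construct a face-preserving map on a triangulated polytope, followed by a degree argument.

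### What is new

The contribution of this note is the proof. We show that the set of points $x$ satisfying the conclusion of Theorem 1 is *exactly* the intersection of one explicit KKM cover. Its $j$-th set consists of the partitions at which leaving piece $j$ unassigned saves nothing in a natural assignment problem. To my knowledge this reduction is new, even for $n=k$.

The reduction needs no triangulation, partition of unity, degree, boundary modification or limit. It also needs neither Birkhoff's nor Hall's theorem. The only theorem it quotes is the KKM lemma, which is itself the special case of Theorem 1 with $k$ identical guests. It does not reprove the polytopal and matroidal generalizations in [8, 9, 14].

The ingredients are classical. Distance functions are a standard way to make closed preferences continuous, and appear in [13]. Inequalities between marginal values of the assignment problem go back to Shapley [12], and Leonard [7] interprets such values as prices.

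## 2. The proof

We use two facts.

**KKM lemma** [5]. *The sets of a KKM cover have a common point.*

**Splitting.** *If every vertex of a finite bipartite multigraph has degree at most $2$, then its edges can be split into two matchings.*

Indeed, the components are paths and even cycles, a double edge being a cycle of length $2$. Color the edges of each component alternately. This is the easiest case of König's edge-coloring theorem [6].

**Proof of Theorem 1.** Consider the complete bipartite graph between guests and pieces. At $x\in\Delta$, give the edge $ij$ the *cost*
$$c(ij)=\operatorname{dist}(x,A^i_j),\qquad\text{where }\operatorname{dist}(x,\emptyset)=1.$$
This cost is nonnegative and continuous in $x$. Since $A^i_j$ is closed, it vanishes exactly when guest $i$ likes piece $j$. The cost of a collection of edges is the sum of their costs. Put
$$
\begin{aligned}
w(x)&=\text{the least cost of a matching with $k$ edges},\\
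w_j(x)&=\text{the least cost of a matching with $k-1$ edges that misses piece $j$}.
\end{aligned}
$$
These are minima of finitely many continuous functions, so the sets
$$B_j=\{x\in\Delta : w(x)\le w_j(x)\}$$
are closed.

*Step 1: the sets $B_j$ form a KKM cover.* Fix $x$, and let $M$ be a cheapest matching among all those with $k-1$ edges. It misses $n-k+1$ guests, so one of them, say $i$, likes a nonempty piece $j$. Let $N$ be a matching that attains $w_j(x)$.

Take the edges of $M$, the edges of $N$ and the edge $ij$ together, keeping repetitions. Every vertex has degree at most $2$, because $M$ misses $i$ and $N$ misses $j$. So these $2k-1$ edges split into two matchings. No matching has more than $k$ edges, so one of the two has $k$ edges and the other has $k-1$. The first costs at least $w(x)$ and the second at least $c(M)$. Hence
$$w(x)+c(M)\ \le\ c(M)+c(N)+c(ij)\ =\ c(M)+w_j(x).$$
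Thus $x\in B_j$, and $x_j>0$.

*Step 2: a common point is a solution.* By the KKM lemma, some $x$ lies in every $B_j$. Let $P$ be a matching that attains $w(x)$. Deleting any edge $ij$ from $P$ leaves a matching with $k-1$ edges that misses piece $j$, so
$$w(x)\ \le\ w_j(x)\ \le\ w(x)-c(ij).$$
Therefore every edge of $P$ has cost $0$. That is, $P$ gives the $k$ pieces to $k$ distinct guests who like them. $\blacksquare$

Conversely, at any solution $x$ we have $w(x)=0\le w_j(x)$ for all $j$. So $B_1\cap\dots\cap B_k$ is exactly the set of solutions.

## 3. The companion theorems

The proof of Theorem 1 is complete. We now show that the other three theorems in the introduction of [13] also have short proofs. There, the first two are obtained by reopening the matrix argument.

### A secretive guest

Fix $x$. For a set $S$ of at most $n$ pieces, let $W(S)$ be the least cost of a matching that covers exactly the pieces in $S$. Step 1 used hunger only to find $i$ and $j$. Running the rest of that step with $S$ in place of $[k]$, and letting $C$ be the set of guests missed by $M$, gives the following statement for arbitrary closed preferences.

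> $(*)$ If $1\le |S|\le n$, there is a set $C$ of $n-|S|+1$ guests such that $W(S)\le W(S\setminus\{j\})$ whenever a guest in $C$ likes a piece $j\in S$.

**Theorem 2.** *Let $k\ge2$, and suppose $n\ge k-1$ guests are $(k-1)$-hungry. Then there is a partition such that, whichever piece is taken away, the other $k-1$ pieces can be given to distinct guests who like them.*

If one secretive guest is removed from a $k$-hungry group, the rest are $(k-1)$-hungry. So Theorem 2 gives [13, Theorem 1.2], whose case $k=1$ is trivial. The case $n=k-1$ is due to Woodall [17]; see also [1].

*Proof.* The functions $w_j$ are defined because $n\ge k-1$. We need a point at which they all vanish. We claim that the closed sets
$$E_j=\{x\in\Delta: w_j(x)=\max_h w_h(x)\}$$
form a KKM cover.

Fix $x$, choose $h$ with $w_h(x)$ largest, and apply $(*)$ to $S=[k]\setminus\{h\}$. Since $|C|=n-(k-1)+1$, some guest in $C$ likes a nonempty piece $j$. Either $j=h$, or
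$$w_h(x)=W(S)\le W(S\setminus\{j\})\le w_j(x).$$
The last inequality follows by deleting the edge at $h$ from a matching that attains $w_j(x)$. In both cases $x\in E_j$, which proves the claim.

Now add a new guest who likes piece $j$ exactly on $E_j$. The $n+1$ guests are $k$-hungry, so Theorem 1 gives a partition $x$ and an assignment of its pieces. If the new guest receives piece $j$, the original guests like the pieces they receive, so $\max_h w_h(x)=w_j(x)=0$. If the new guest receives nothing, the original guests take all $k$ pieces at cost $0$, and again every $w_h(x)$ vanishes. $\blacksquare$

### Absent guests

**Theorem 3** ([13, Theorem 1.3]; for $r=n$, Meunier and Su [10]). *Let $k\le r\le n$ and $q=\lceil (r-k)/k\rceil$, and suppose the guests are $r$-hungry. Then there is a partition such that, whichever $q$ guests are removed, the $k$ pieces can be given to distinct remaining guests who like them.*

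*Proof.* If $q=0$, this is Theorem 1. Assume $q\ge1$, and note that $qk<r\le n$.

Give each piece $q$ *seats*. Matching guest $i$ to a seat of piece $j$ costs $\operatorname{dist}(x,A^i_j)$. Let $v(x)$ be the least cost of filling all $qk$ seats with distinct guests. Let $v_j(x)$ be the least cost of filling these seats and one extra seat of piece $j$.

The closed sets $\{x: v_j(x)\le v(x)\}$ form a KKM cover. Indeed, a matching that attains $v(x)$ uses fewer than $r$ guests, so some unused guest likes a nonempty piece $j$ and can take its extra seat at no cost. Fix a common point $x$ of these sets.

Let $M$ attain $v(x)$, and let $e$ be any edge of $M$, say at a seat $s$ of piece $j$. Take a matching that attains $v_j(x)$, redirect its edge at the extra seat to $s$, and add the edges of $M\setminus\{e\}$. Now each of the $qk$ seats has degree exactly $2$, and each guest has degree at most $2$. Splitting gives two matchings that both fill all $qk$ seats. Hence
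$$2v(x)\le v_j(x)+v(x)-c(e)\le 2v(x)-c(e).$$
So $c(e)=0$ for every $e\in M$. It follows that $v(x)=0$, and then $v_j(x)=0$ for all $j$.

Let $S$ be a nonempty set of pieces, and pick $j\in S$. Since $v_j(x)=0$, at least $q|S|+1\ge |S|+q$ guests like some piece in $S$. After any $q$ guests are removed, at least $|S|$ of these remain. By Hall's marriage theorem [4], this condition for all $S$ gives the required assignment. $\blacksquare$

### Rent division

Here $x_j$ is the price of room $j$. The reduction to Theorem 1 is Soberón's cyclic shift, included for completeness.

**Theorem 4** ([13, Theorem 1.5]). *Let $k\le n$. Suppose that for every set $C$ of $n-k+1$ tenants, the sets $D_j=\bigcup_{i\in C}A^i_j$ cover $\Delta$, and each $D_j$ contains the facet $\{x\in\Delta:x_j=0\}$. Then the conclusion of Theorem 1 holds.*

The dual KKM covers of [13] satisfy this hypothesis. In such a cover, a point at which $j$ is the only free room can lie only in $D_j$. These points are dense in the facet, and $D_j$ is closed.

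*Proof.* Read indices modulo $k$. If $x$ has a zero coordinate, there is a $j$ with $x_j>0$ and $x_{j+1}=0$, and then $x\in D_{j+1}$. If all coordinates of $x$ are positive, it suffices that $x$ lies in one of the sets. So $(D_2,\dots,D_k,D_1)$ is a KKM cover for every $C$. Apply Theorem 1 to the sets $\tilde A^i_j=A^i_{j+1}$ and shift the indices back. $\blacksquare$

For further applications of KKM-type theorems, see the survey [11].
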